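# Monotone sets, turbulence and Fubini's theorem in Noetherian balanced extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the closed preorders and Polish group actions whose upward closed sets are measurable in all Noetherian balanced extensions of the Solovay model. The characterization holds for every Borel probability measure and for Baire category. It implies that in these models every monotone family of subsets of $\omega$ is Lebesgue measurable, and that any two non-null subsets of $3^\omega$ contain eventually different points. The latter answers a question of Zapletal. We also prove a Fubini theorem for arbitrary sets, and show that the inaccessible cardinal in Zapletal's theorem is necessary.

## 1. Introduction

Let $W$ be the choiceless Solovay model. Zapletal [Za] introduced the cofinally Noetherian balanced Suslin posets. We call a generic extension of $W$ by such a poset a *Noetherian extension*. Examples include extensions by σ-closed posets which add Hamel bases, transcendence bases and colorings of various algebraic graphs, separately or simultaneously [Za, Theorem 1.2 and the following paragraph].

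### Previously known results

**Theorem** ([Za, Theorem 1.1]). *In every Noetherian extension:*

* **(Z1)** *If $A_0,A_1\subseteq3^\omega$ are non-meager, then some $x_0\in A_0$ and $x_1\in A_1$ agree in only finitely many coordinates.*
* **(Z2)** *For a turbulent Polish group action with dense meager orbits, any two non-meager sets contain orbit equivalent points.*
* **(Z3)** *Outer Lebesgue measure is continuous in arbitrary increasing unions, provided that the poset is σ-closed.*

That paper leaves two questions open: whether (Z1) holds for non-null sets (after Theorem 4.2), and whether the inaccessible cardinal is necessary (Section 1).

On the measure side, Larson and Zapletal [LZ, §3.6] used concentration of measure for certain actions, including those of summable ideals, to find orbit equivalent random points with $V[x_0]\cap V[x_1]=V$. That condition suits placid posets, such as the Hamel basis poset, but does not by itself give Noetherian independence. The method has since been recast axiomatically in [Zb, Zc]. To my knowledge both questions have remained open.

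### New results

A *system* is a Polish space $X$ with a relation $\preceq$ of one of two kinds:

* a closed preorder, in which case we put $\Gamma=\{1\}$ and write $x\xrightarrow{1}y$ for $x\preceq y$;
* the orbit relation of a given continuous action of a Polish group $\Gamma$, in which case we write $x\xrightarrow{g}y$ for $gx=y$.

In both cases the arrow relation is closed, $x\xrightarrow1x$ holds, and $x\xrightarrow hy\xrightarrow gz$ implies $x\xrightarrow{gh}z$. For actions, "upward closed" means invariant.

Fix a compatible left-invariant metric $d$ on $\Gamma$. Points $x,y$ are *$\varepsilon$-adjacent* if $x\xrightarrow hy$ or $y\xrightarrow hx$ for some $h$ with $d(h,1)<\varepsilon$. For preorders this means that they are comparable. A function $b:B\to2^\omega$, with $B\subseteq X$, is *locally invariant* if for some $\varepsilon>0$ it takes equal values at any two $\varepsilon$-adjacent points of $B$.

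Throughout, $I$ is the meager ideal or the null ideal of a Borel probability measure. A set is *$I$-measurable* if it equals a Borel set modulo $I$.

**Definition.** A system is *$I$-turbulent* if every locally invariant Borel function on an $I$-positive Borel set has an $I$-positive fiber.

**Theorem A.** *For a system and an ideal $I$ in $W$, the following are equivalent.*

1. *The system is $I$-turbulent.*
2. *In every Noetherian extension, every upward closed subset of $X$ is $I$-measurable.*
3. *The same holds in every σ-closed Noetherian extension.*

No invariance assumption is made on the measure.

**Theorem B.** *The following hold in every Noetherian extension.*

1. *Let $S$ be a finite poset with connected comparability graph, and let $\rho$ be a fully supported probability on $S$. Every upward closed subset of $S^\omega$, ordered coordinatewise, is $\rho^\omega$-measurable and has the Baire property. In particular, every upward closed subset of $\mathcal P(\omega)$ is Lebesgue measurable.*
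2. *If $A_0,A_1\subseteq3^\omega$ are both non-null, or both non-meager, then some $x_0\in A_0$ and $x_1\in A_1$ agree in only finitely many coordinates.*
3. *Every subset of $\mathbb R^\omega$ invariant under translations by $\ell^2$ is null or conull for the standard Gaussian measure.*
4. *Let $0<w_n\le1$, and let $\Gamma_w=\{a\subseteq\omega:\sum_{n\in a}w_n<\infty\}$ act on $2^\omega$ by symmetric difference. If $\sum w_n^2<\infty$, every invariant set is Lebesgue null or conull.*

*The last condition is sharp: if $\sum w_n^2=\infty$, some Noetherian extension contains a nonmeasurable $\Gamma_w$-invariant set.*

**Theorem C.** *In every Noetherian extension, σ-closed or not, the following hold for Borel probability measures $\mu,\nu$ on Polish spaces $X,X'$.*

1. *For every $A\subseteq X\times X'$ there is a Borel set $B$ such that the inner measures satisfy*
$$\nu_*(A_x\setminus B_x)=0\ \text{ for $\mu$-a.e. }x,\qquad \mu_*(B^y\setminus A^y)=0\ \text{ for $\nu$-a.e. }y.$$
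2. *If all sections of $A$ are measurable, then $\int\nu(A_x)\,d\mu$ and $\int\mu(A^y)\,d\nu$ exist and are equal.*
3. *$\mu^*(\bigcup\mathcal L)=\sup_{L\in\mathcal L}\mu^*(L)$ for every nonempty chain $\mathcal L$ of subsets of $X$.*

For statements like C(2) in ZFC, see [CL].

**Theorem D.** *In ZF+DC, the conclusions of (Z1) and (Z3) together imply that $\omega_1$ is inaccessible in $L$. The theory ZF+DC + "$\mathbb R$ has a Hamel basis and a transcendence basis" + B(1)–(4) + C(1)–(3) is equiconsistent with ZFC + "there is an inaccessible cardinal".*

Theorem A contains (Z2), as explained at the end of Section 3. Theorem B(2) contains (Z1) and answers the first question. Theorem C strengthens (Z3) and removes its σ-closure hypothesis. Theorem D, a short consequence of Raisonnier's theorem, answers the second question. I do not determine the strength of the individual statements.

The main new tool is Lemma 3.2. It replaces the duplication method of [Za] by the Baire category theorem and a Noetherian rank argument.

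## 2. Preliminaries

### The Solovay model

We work in $W$, built over $V$ from an inaccessible cardinal $\kappa$. A *small model* is a model $V[K]$, where $K\in W$ is generic for a poset in $V_\kappa$. The letters $M,N$ denote small models. "$M$-definable" means definable in $(W,\in,V)$ from parameters in $M$. We use these standard facts [So, LZ].

* **(S1)** $W$ satisfies DC. Each element of $W$ is $M$-definable for some $M$. Each $V_\alpha\cap M$, $\alpha<\kappa$, is countable. Finitely many small models and reals generate a small model.
* **(S2)** Every countable $M$-definable set of reals is a subset of $M$.
* **(S3)** Suppose that $D$ is $M$-definable and that $z\in D$ lies in a small model. There are a poset $Q\in V_\kappa\cap M$ and a name $\dot z\in M$ such that $\dot z/H\in D$ for every $M$-generic $H\subseteq Q$, and $\dot z/H=z$ for some such $H$.
* **(S4)** All subsets of $X$ are $I$-measurable. If $I$ is coded in $M$, call a point *$I$-generic over $M$* if it avoids all Borel sets in $I$ coded in $M$. Then $I$-almost all points are $I$-generic, and these points avoid all $M$-definable sets in $I$.

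For null ideals we say *random*. A closed set is coded by the collection of basic open sets that it meets, so (S2) also applies to families of closed sets.

For $Q\in V_\kappa\cap M$, let $\Omega(Q)$ be the set of $M$-generic filters on $Q$. It is a $G_\delta$ subset of $2^Q$, hence Polish. The sets $[q]=\{H:q\in H\}$ form a base. By the forcing theorem, a name for a point of a Polish space coded in $M$ gives a continuous function on $\Omega(Q)$. By (S1), applied to nice names, there are only countably many such functions.

### Noetherian independence

Let $Y,Z$ be Polish. A closed set $C\subseteq Y\times Z$ is a *Noetherian subbasis* if there is no infinite strictly decreasing sequence of finite intersections of its sections $C_y$. This property is coanalytic, hence absolute. Intersections of sections, including the empty intersection $Z$, are called *$C$-closed*. Each is a finite intersection of sections. Strict inclusion on the $C$-closed sets is well-founded, so it has an ordinal rank function.

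Put $C(N,A)=\bigcap\{C_y:y\in Y\cap N,\ A\subseteq C_y\}$. Following [Za], models $N_0,N_1\supseteq M$ are *mutually Noetherian over $M$* if $C(N_i,A)=C(M,A)$ for all $i<2$, all Noetherian subbases $C$ coded in $M$, and all $A\subseteq Z$ in $N_{1-i}$. We write $N_0\perp_MN_1$.

For $a\in Z^\omega$, write $a\subseteq F$ if all terms of $a$ lie in $F$.

**Lemma 2.1.** *$N_0\perp_MN_1$ holds if and only if the following is true for each such $C$ and $i$. Whenever $a\in Z^\omega\cap N_{1-i}$, $y\in Y\cap N_i$ and $a\subseteq C_y$, there is a closed set $F$ coded in $M$ with*
$$a\subseteq F\subseteq C_y .$$
*Such an interpolant $F$ can then be chosen as a finite intersection of sections with parameters in $M$.*

*Proof.* For necessity take $F=C(M,\operatorname{ran}a)$.

Conversely, given an interpolant $F$, choose in $M$ a countable dense set $D\subseteq F$ and a finite set $e\subseteq Y$ such that $M$ regards $\bigcap_{y'\in e}C_{y'}$ as the least $C$-closed superset of $D$. This is a coanalytic statement, so it holds in $W$. Therefore $F\subseteq\bigcap_{y'\in e}C_{y'}\subseteq C_y$. Applying this to a sequence $a$ dense in $A$ gives $C(M,A)\subseteq C(N_i,A)$. For $A=\emptyset$, use the same absoluteness with $D=\emptyset$. The reverse inclusion is trivial. ∎

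Taking $C$ to be the diagonal shows that $N_0\perp_MN_1$ implies $2^\omega\cap N_0\cap N_1\subseteq M$.

**Lemma 2.2** ([Za]). *Mutually generic extensions $M[H_0]$ and $M[H_1]$ are mutually Noetherian over $M$.*

*Proof.* Let $y\in M[H_0]$, and let $q\in H_1$ force $\dot a\subseteq C_y$ over $M[H_0]$, where $\dot a\in M$. Let $F$ be the closure of $\bigcup\{\operatorname{ran}(\dot a/H):H\in[q]\}$. It is $M$-definable, hence coded in $M$. The $M[H_0]$-generic filters are dense in $[q]$, so continuity gives $F\subseteq C_y$. The other direction is symmetric. ∎

### Balance

Let $P$ be a Suslin poset. A pair $(Q,\sigma)\in M$ with $Q\Vdash\sigma\in P$ is *Noetherian balanced* if it has property (Bal) below. The poset $P$ is Noetherian balanced if there is such a pair below each condition. It is *cofinally* Noetherian balanced if this holds in $V_\kappa\cap M$ for cofinally many small models $M$.

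A *certificate* is a pair $c=(J,q)$ with $J\in\Omega(Q)$ and $q\le\sigma/J$. Write $q_c=q$.

> **(Bal)** If $N_0\perp_MN_1$ and $c_i\in N_i$ are certificates, then $q_{c_0}$ and $q_{c_1}$ are compatible.

**Standard setup.** Suppose that $P$ is cofinally Noetherian balanced, and that we are given $p\in P$, a $P$-name $\tau$ and finitely many real codes. Choose $M$ containing $p$ and the codes, with $\tau$ $M$-definable, and a Noetherian balanced pair in $V_\kappa\cap M$ below $p$. Fix a certificate $(J^*,q^*)$. Then $q^*\le p$, and $(J^*,q)$ is a certificate for every $q\le q^*$. By density, it suffices to show that $q^*$ forces the desired conclusion.

As a first application we recall that $P$ adds no reals [LZ]. Let $\tau$ name a subset of $\omega$. If two certificates decided "$n\in\tau$" differently, (S3) would give two such certificates in mutually generic extensions of $M$, contrary to (Bal). So $q^*$ forces $\tau=\{n:\exists c\ q_c\Vdash n\in\tau\}$.

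In extensions of $W$, "Borel" means having a Borel code, and a set belongs to $I$ if it is contained in a Borel member of $I$. Thus the Borel sets are those of $W$. We use no choice in the extensions.

## 3. Proof of Theorem A

### (1) implies (2)

Fix an $I$-turbulent system. Assume that the system, $d$ and $I$ are coded in $M$.

**Lemma 3.1.** *If $b$ is an $M$-definable locally invariant function and $x\in\operatorname{dom}b$ is $I$-generic over $M$, then $b(x)\in M$.*

*Proof.* The set $D=\{r:b^{-1}(r)\notin I\}$ is countable, by (S4) and the countable chain condition. So $D\subseteq M$.

The $M$-definable set $\operatorname{dom}b\setminus b^{-1}(D)$ belongs to $I$. Otherwise, by (S4), it would contain an $I$-positive Borel set on which $b$ is Borel, and this would contradict turbulence. Hence $b(x)\in D$. ∎

**Lemma 3.2.** *For $i<2$, let $Q_i\in V_\kappa\cap M$ and let $\dot x_i\in M$ be a $Q_i$-name for a point of $X$. Suppose that $\dot x_0/H$ is $I$-generic over $M$ for all $H\in\Omega(Q_0)$. If there are $H_i\in\Omega(Q_i)$ with $\dot x_0/H_0\preceq\dot x_1/H_1$, then there are such filters with $M[H_0]\perp_MM[H_1]$.*

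*Proof.* The set
$$\mathcal R=\{(H_0,g,H_1):\dot x_0/H_0\xrightarrow{g}\dot x_1/H_1\}$$
is nonempty and closed in $\Omega(Q_0)\times\Gamma\times\Omega(Q_1)$, so it is Polish.

Consider $i<2$, a Noetherian subbasis $C\subseteq Y\times Z$ coded in $M$, a $Q_{1-i}$-name $\dot a\in M$ for a point of $Z^\omega$, and a $Q_i$-name $\dot y\in M$ for a point of $Y$. The condition
$$\dot a/H_{1-i}\subseteq C_{\dot y/H_i}\tag{1}$$
defines a closed subset of $\mathcal R$. There are countably many such subsets. By the Baire category theorem, choose $(H_0,g,H_1)\in\mathcal R$ outside all their boundaries relative to $\mathcal R$. Put $x=\dot x_0/H_0$.

We verify the criterion of Lemma 2.1. Suppose that (1) holds at our triple, and let $a,y$ be the values of the two names. Then (1) holds in a neighborhood of the triple. So there are $q_0\in H_0$, $q_1\in H_1$, $g_*\in\Gamma\cap M$ and a rational $\varepsilon>0$ such that $d(g,g_*)<\varepsilon$ and (1) holds throughout
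$$\mathcal U=\{(H_0',g',H_1')\in\mathcal R: q_0\in H_0',\ q_1\in H_1',\ d(g',g_*)<2\varepsilon\}.$$

For $u\in X$ and rational $t\in[\varepsilon,2\varepsilon]$, let
$$\Lambda_t(u)=\{H\in[q_1]:\exists g'\ (d(g',g_*)<t\text{ and }u\xrightarrow{g'}\dot x_1/H)\}.$$
These sets increase with $t$. Left invariance gives $d(g'h,g_*)\le d(h,1)+d(g',g_*)$, so
$$u\xrightarrow hu'\ \text{ and }\ d(h,1)<t-s\quad\Longrightarrow\quad\Lambda_s(u')\subseteq\Lambda_t(u).\tag{2}$$

Define a $C$-closed set $F_t(u)$ as follows.

* If $i=0$, it is the least $C$-closed set containing all terms of $\dot a/H$ for all $H\in\Lambda_t(u)$.
* If $i=1$, it is $\bigcap\{C_{\dot y/H}:H\in\Lambda_t(u)\}$.

The map $(t,u)\mapsto F_t(u)$ is $M$-definable. The set $F_t(u)$ is an increasing function of $\Lambda_t(u)$ when $i=0$, and a decreasing one when $i=1$.

We have $H_1\in\Lambda_t(x)$. Moreover, each $H\in\Lambda_t(x)$ occurs in a triple $(H_0,g',H)\in\mathcal U$. For either value of $i$, these two facts give
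$$a\subseteq F_t(x)\subseteq C_y\quad\text{for all }t.\tag{3}$$

A monotone map from a rational interval into a well-founded order is not injective. Choose $s<t$ with $F_s(x)=F_t(x)$, and let $\alpha$ be the rank of this set. Let
$$B=\{u\in X:F_s(u)=F_t(u)\text{ and this set has rank }\alpha\}.$$
Then $B$ is $M$-definable and contains $x$.

Suppose that $u,u'\in B$ and $u\xrightarrow hu'$ with $d(h,1)<t-s$. By (2), the sets $F_s(u')=F_t(u')$ and $F_t(u)$ are comparable under inclusion. They have the same rank, so they are equal.

Thus the map sending $u\in B$ to the code of $F_t(u)$ is locally invariant and $M$-definable. By Lemma 3.1, $F_t(x)$ is coded in $M$. By (3), it is the required interpolant. ∎

Now let $p$ force that $\tau\subseteq X$ is upward closed, and take the standard setup. Put
$$\Theta_0=\{x:\exists c\ q_c\Vdash x\in\tau\},\qquad \Theta_1=\{x:\exists c\ q_c\Vdash x\notin\tau\}.$$

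Suppose that some $x\in\Theta_0\cap\Theta_1$ is $I$-generic over $M$. For each $i$, apply (S3) to the set of pairs $(x',c)$ such that $x'$ is $I$-generic over $M$ and $c$ witnesses $x'\in\Theta_i$. We obtain posets $Q_i$ and names $(\dot x_i,\dot c_i)$ all of whose values are such pairs, and such that each $\dot x_i$ takes the value $x$ at some filter.

Since $x\preceq x$, Lemma 3.2 applies. It gives points $x_0\preceq x_1$ with witnessing certificates in mutually Noetherian models. By (Bal), some condition below $p$ forces both $x_0\in\tau$ and $x_1\notin\tau$. This is a contradiction.

Hence $\Theta_0\cap\Theta_1\in I$. The condition $q^*$ forces $\tau\subseteq\Theta_0$ and $X\setminus\tau\subseteq\Theta_1$. It therefore forces $\tau$ to equal the $I$-measurable set $\Theta_0$ modulo $I$. This proves (2). Trivially, (2) implies (3).

### (3) implies (1)

Suppose that $B$ is an $I$-positive Borel set and that $b:B\to2^\omega$ is Borel, locally invariant, and has all fibers in $I$.

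There are Borel functions $f_n:B\to2^\omega$ such that, with $T(x)=\{f_n(x):n\in\omega\}$,
$$x,y\in B\text{ and }x\preceq y\quad\Longrightarrow\quad b(x)\in T(y)\text{ and }b(y)\in T(x).\tag{4}$$
For a closed preorder take $f_n=b$. For an action, let $\varepsilon$ witness local invariance, and cover $\Gamma$ by countably many sets $D$ with $DD^{-1}$ inside the $\varepsilon$-ball at $1$. Then $b$ is constant on each $B\cap Dx$. So the analytic set $\{(x,r):r\in b[B\cap\Gamma x]\}$ has countable sections. It is therefore covered by countably many graphs of Borel functions [K, 35.13 and 18.10], which gives (4).

Write $x\sim y$ for the conclusion of (4). We use a variant of a poset from [Za, §6]. A condition is a pair $(e,k)$, where $k\subseteq2^\omega$ is countable and $e$ is a countable partial function from $B$ to $2$ taking equal values at $\sim$-related points. Put $(e',k')\le(e,k)$ if $e\subseteq e'$, $k\subseteq k'$, and $b(x)\notin k$ for all $x\in\operatorname{dom}e'\setminus\operatorname{dom}e$.

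The union of a descending sequence is a lower bound, so the poset is σ-closed. Two conditions are compatible exactly when their coordinatewise union extends both. Hence the poset is Suslin when conditions are coded by enumerations.

Let $M$ contain the codes and $(e,k)$. We claim that the collapse name for $(e,2^\omega\cap M)$ gives a Noetherian balanced pair. Let $(e_i,k_i)\in N_i$ extend this condition, where $N_0\perp_MN_1$. If $x\in\operatorname{dom}e_i\setminus\operatorname{dom}e$, then $b(x)\in N_i\setminus M$, so $b(x)\notin N_{1-i}$. Consequently $b(x)\notin k_{1-i}$, and $x$ is neither equal nor $\sim$-related to any point of $\operatorname{dom}e_{1-i}$. The union is therefore a common extension.

Given $(e,k)$ and an $I$-positive Borel set $B'\subseteq B$, there is $x\in B'$ with $b(x)$ outside the countable set $k\cup\bigcup_{y\in\operatorname{dom}e}T(y)$. We may extend $e$ by either value at $x$. So the generic function $e_G$ takes both values on every such $B'$. By (4), the upward closure of $e_G^{-1}(1)$ misses $e_G^{-1}(0)$. Both this upward closure and its complement meet every $I$-positive Borel subset of $B$, so it is not $I$-measurable. ∎

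**Recovering (Z2).** For a turbulent action, Hjorth's theorem [Hj, Theorem 3.18] implies that every invariant, Baire measurably enumerated assignment of countable sets of reals is constant on a comeager set. Applied to $x\mapsto b[B\cap\Gamma x]$, it shows that the action is turbulent for the meager ideal in our sense. By Theorem A, invariant sets have the Baire property. Since orbits are dense, they are meager or comeager, which is (Z2).

## 4. Proof of Theorem B

**Lemma 4.1.** *Suppose that for every $\varepsilon>0$ there is $\delta\in(0,1)$ with the following property. For every $\mu$-positive Borel set $B$ there is a probability $\nu\ll\mu$ such that $\nu(B)>1-\delta$, and any two Borel sets of $\nu$-measure greater than $(1-\delta)/2$ are joined by an $\varepsilon$-adjacent pair. Then the system is turbulent for the $\mu$-null ideal.*

*Proof.* Suppose that $b:B\to2^\omega$ is a counterexample, with constant $\varepsilon$. The measure $b_*(\nu{\restriction}B)$ is nonatomic. So $B$ splits into two Borel sets of equal $\nu$-measure with disjoint $b$-images. No $\varepsilon$-adjacent pair joins them, a contradiction. ∎

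### Part (1)

By Theorem A it suffices to verify turbulence. We may assume $|S|\ge2$.

*Category.* Let $b:B\to2^\omega$ be Borel and locally invariant, with $B$ comeager in a cylinder of length $n$. Restrict to the points of this cylinder all of whose finite modifications at coordinates $\ge n$ lie in $B$. They form a comeager subset of the cylinder. By connectedness of $S$, the function $b$ is invariant under these modifications. The topological zero–one law gives a non-meager fiber.

*Measure.* Put $\mu=\rho^\omega$. Every positive set has density arbitrarily close to $1$ in some cylinder, and each cylinder is isomorphic to $S^\omega$ as an ordered probability space. By Lemma 4.1, it suffices to find $\delta$ such that any two Borel sets of $\mu$-measure greater than $(1-\delta)/2$ are joined by a comparable pair.

We first recall an inequality of Seymour [Se]. Consider a countable product of two-element chains with a product probability. Let $A_0,A_1$ be Borel sets joined by no comparable pair, of measures $\alpha,\beta$, and put $\gamma=1-\alpha-\beta$. Let $U_i$ be the upward closure of $A_i$, of measure $u_i$. Then $A_i\subseteq U_i\setminus U_{1-i}$. Increasing events are positively correlated [Ha], so
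$$\sqrt\alpha+\sqrt\beta\le\sqrt{u_0(1-u_1)}+\sqrt{(1-u_0)u_1}\le1 .$$
Thus $2\sqrt{\alpha\beta}\le\gamma$, and
$$\alpha(1-\alpha)=\alpha\beta+\alpha\gamma\le2\gamma.\tag{5}$$

Now suppose that $A_0,A_1\subseteq S^\omega$ are Borel, have measure greater than $(1-\delta)/2$, and are joined by no comparable pair. Let $f=1_{A_0}$. List the pairs $s_j<t_j$ of $S$, for $1\le j\le m$. Let $E_j$ be the conditional expectation on $L^2(S,\rho)$ for the partition which merges only $s_j$ and $t_j$, and put $\mathbb E_j=E_j^{\otimes\omega}$.

The operator $\mathbb E_j$ averages over fibers which are products of two-element chains with product probabilities. Applying (5) in each fiber and integrating gives $\|f-\mathbb E_jf\|_2^2\le2\delta$. Put $\mathbb T=\mathbb E_1\cdots\mathbb E_m$. By telescoping,
$$\|f-\mathbb Tf\|_2\le m\sqrt{2\delta}.$$

A product of orthogonal projections preserves the norm of a vector only if each projection fixes that vector. By connectedness, only constants are fixed by all the $E_j$. So $E_1\cdots E_m$ has norm $\theta<1$ on the finite-dimensional space $L^2_0(S)$ of mean-zero functions.

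This bound tensorizes, as in [Wi]. The mean-zero part of $L^2(\mu)$ is the orthogonal sum of the $\mathbb T$-invariant spaces $L_0^2(S)^{\otimes F}$, for finite nonempty $F\subseteq\omega$. On each of them $\mathbb T$ has norm $\theta^{|F|}\le\theta$. Hence
$$\tfrac12(1-\theta)\sqrt{1-\delta^2}\le(1-\theta)\|f-\mu(A_0)\|_2\le\|f-\mathbb Tf\|_2\le m\sqrt{2\delta}.$$
This is false for sufficiently small $\delta$, as required.

### Part (2)

Work in the extension. Let "small" mean null throughout, or meager throughout. Let $S$ consist of the six nonempty proper subsets of $3$, ordered by inclusion, with the uniform measure. Its comparability graph is a hexagon. For non-small $A\subseteq3^\omega$, put
$$A^+=\{z\in S^\omega:\exists x\in A\ \forall^\infty n\ \ x(n)\in z(n)\}.$$

We claim that $A^+$ is not small. Give each element $(j,s)$ of $D=\{(j,s):j\in s\in S\}$ probability $1/(6|s|)$. Both marginals are uniform. The projections $\pi_0:D^\omega\to3^\omega$ and $\pi_1:D^\omega\to S^\omega$ are thus measure preserving, continuous, open surjections. Under either map, a coanalytic set is small exactly when its preimage is small.

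Suppose that $A^+\subseteq E$ for a small Borel set $E$. Then the coanalytic set $\{x:\pi_0^{-1}(x)\subseteq\pi_1^{-1}(E)\}$ contains $A$ and has small preimage. This contradiction proves the claim.

The set $A^+$ is upward closed and invariant under finite modifications. By part (1) and the zero–one law, its complement is small.

Coordinatewise complementation $z\mapsto\bar z$ preserves smallness. We can therefore choose $z\in A_0^+$ with $\bar z\in A_1^+$. The witnesses $x_0\in A_0$ and $x_1\in A_1$ satisfy $x_0(n)\in z(n)$ and $x_1(n)\notin z(n)$ for all but finitely many $n$.

### Part (3)

Here and in part (4) it suffices to prove turbulence. Invariant sets are then measurable by Theorem A, and Kolmogorov's zero–one law applies.

Let $\gamma$ be the Gaussian measure and $\Phi$ the normal distribution function. The Gaussian isoperimetric inequality [B] says that
$$\gamma(A+rK)\ge\Phi(\Phi^{-1}(\gamma(A))+r)$$
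for Borel $A$ and $r>0$, where $K$ is the closed unit ball of $\ell^2$. Given $\varepsilon$, choose $\delta$ so small that
$$\Phi\big(\Phi^{-1}(\tfrac{1-\delta}2)+\tfrac\varepsilon2\big)>\tfrac{1+\delta}2 .$$

Let $B$ be a positive Borel set. By martingale convergence, for some $n$ the set of $u\in\mathbb R^n$ whose section $B_u$ has measure greater than $1-\delta/2$ is positive. Let $v$ be a Lebesgue density point of this set. Let $\nu\ll\gamma$ be the image of $\gamma$ under $x\mapsto(v+\eta x_{<n},x_{\ge n})$. For sufficiently small $\eta\in(0,1)$ we have $\nu(B)>1-\delta$.

The linear part of this map is a contraction on $\ell^2$, so $\nu$ satisfies the same isoperimetric inequality. By the choice of $\delta$, Lemma 4.1 applies.

### Part (4) and sharpness

Use the distance $d(x,y)=\sum_{x(n)\ne y(n)}w_n$, both on $\Gamma_w$ and, allowing the value $\infty$, on $2^\omega$.

Suppose that $\sum w_n^2<\infty$, and take $\delta=1/2$. Given $\varepsilon$ and a positive $B$, let $\nu$ be the normalized measure on a cylinder of length $k$ such that $\nu(B)>1/2$ and $\sum_{n\ge k}w_n^2<\varepsilon^2/4$.

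Let $A_0,A_1$ be Borel sets of $\nu$-measure greater than $1/4$. The measurable function $f=\min(\varepsilon,d(\cdot,A_0))$ changes by at most $w_n$ when coordinate $n$ is flipped. The Poincaré inequality for the cube gives
$$\operatorname{Var}_\nu f\le\tfrac14\sum_{n\ge k}w_n^2<\varepsilon^2/16 .$$
If no $\varepsilon$-adjacent pair joined the two sets, we would have $f=0$ on $A_0$ and $f=\varepsilon$ on $A_1$. The variance would then be at least $\nu(A_0)\nu(A_1)\varepsilon^2>\varepsilon^2/16$. So Lemma 4.1 applies.

Now suppose that $\sum w_n^2=\infty$. Since $w_n\le1$, the central limit theorem gives disjoint finite sets $J_k$ such that the sums $\ell_k(x)=\sum_{n\in J_k}w_n(x(n)-\frac12)$ satisfy $\Pr(|\ell_k|\le1)\le2^{-k-2}$. The set $B=\{x:\forall k\ |\ell_k(x)|>1\}$ has measure at least $1/2$.

On $B$, the sequence of signs of the $\ell_k$ is locally invariant, with $\varepsilon=1$. Its fibers are null because the $\ell_k$ are independent and symmetric. The action is therefore not turbulent for Lebesgue measure, and Theorem A gives a Noetherian extension with a nonmeasurable invariant set. ∎

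## 5. Proof of Theorem C

The next two lemmas, and the way they are combined, originate in the proof of (Z3) in [Za]. We give direct proofs.

**Lemma 5.1.** *If $M\subseteq N$, the measure $\nu$ is coded in $M$, and $r$ is $\nu$-random over $N$, then $M[r]\perp_MN$.*

*Proof.* Fix $C$ coded in $M$ and suppose that $a\subseteq C_y$. We find an interpolant in each of the two cases of Lemma 2.1.

*Case 1: $y\in N$ and $a=f(r)$ for a Borel function $f$ coded in $M$.* For $C$-closed $D$, let $D^\#=\{r':f(r')\subseteq D\}$. In the measure algebra put
$$e_D=[D^\#]\setminus\bigvee\{[E^\#]:E\subsetneq D\text{ is $C$-closed}\}.$$
Since $(D\cap E)^\#=D^\#\cap E^\#$, the elements $e_D$ are pairwise disjoint. So $\mathcal D=\{D:e_D\neq0\}$ is countable, and its members are coded in $M$ by (S2).

By well-founded induction, $C_y^\#$ is covered modulo a null set by the sets $D^\#$ with $D\in\mathcal D$ and $D\subseteq C_y$. The uncovered part is $N$-definable, so it does not contain $r$. One of these sets $D$ is therefore an interpolant.

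*Case 2: $a\in N$ and $y=f(r)$ for a Borel function $f$ coded in $M$.* The set $E=\{r':a\subseteq C_{f(r')}\}$ is coded in $N$ and contains $r$, so it is positive. Let $T$ be the support of $f_*(\nu{\restriction}E)$, and put $F=\bigcap_{y'\in T}C_{y'}$. Closedness of $C$ gives $a\subseteq F$. Randomness gives $y\in T$, so $F\subseteq C_y$.

For almost every independent sequence $(r_j)$ drawn from $E$, the points $f(r_j)$ form a dense subset of $T$. Then $F=\bigcap_jC_{f(r_j)}$, and a finite subintersection suffices. Hence, for some $k$, the set $F$ is an atom of the distribution of $\bigcap_{j<k}C_{f(r_j)}$ under $\nu^k$. All such atoms form a countable $M$-definable family. So $F$ is coded in $M$. ∎

**Lemma 5.2.** *Let $M\subseteq M'\subseteq N_0$ and $M\subseteq N_1$, and let $N_1'$ contain both $M'$ and $N_1$. If $M'\perp_MN_1$ and $N_0\perp_{M'}N_1'$, then $N_0\perp_MN_1$.*

*Proof.* Let $a\subseteq C_y$. If $a\in N_0$ and $y\in N_1$, take an interpolant coded in $M'$ and a sequence $a'\in M'$ dense in it. Then interpolate between $a'$ and $C_y$ over $M$.

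If $a\in N_1$ and $y\in N_0$, take an interpolant $\bigcap_{j<k}C_{y_j}$ with $y_j\in M'$. Interpolate between $a$ and each $C_{y_j}$ over $M$, and intersect the results. ∎

### Part (1)

Take the standard setup for a name $\tau$ for $A$. Define $\Theta_0,\Theta_1\subseteq X\times X'$ in $W$ as follows.

* $(x,y)\in\Theta_0$ if there are a certificate $c$ and a compact set $K\ni y$ such that $q_c\Vdash\{x\}\times K\subseteq\tau$ and $y$ is $\nu$-random over $M[x,c,K]$.
* $(x,y)\in\Theta_1$ if there are a certificate $c$ and a compact set $K\ni x$ such that $q_c\Vdash(K\times\{y\})\cap\tau=\emptyset$ and $x$ is $\mu$-random over $M[y,c,K]$.

Here adjoining $K$ means adjoining its code.

We claim that these sets are disjoint. Suppose that $(x,y)$ belongs to both. By (S3), we may choose witnesses $(c_0,K_0)$ and $(c_1,K_1)$ in mutually generic extensions of $M[x,y]$. Put $N_0=M[x,c_0,K_0]$ and $N_1=M[y,c_1,K_1]$. Lemmas 2.2 and 5.1 give
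$$N_0[y]\perp_{M[x,y]}N_1[x],\qquad M[x,y]\perp_{M[y]}N_1,\qquad M[y]\perp_MN_0 .$$
By Lemma 5.2, the first two relations give $N_0[y]\perp_{M[y]}N_1$. This and the third give $N_1\perp_MN_0$. So $q_{c_0}$ and $q_{c_1}$ are compatible. But they decide "$(x,y)\in\tau$" differently, which proves the claim.

In $W$, choose a Borel set $B$ with $B\mathbin\triangle\Theta_0$ null. Almost all sections of this difference are null, in both directions. Consider a generic filter containing $q^*$.

If $K\subseteq A_x$ is compact, this inclusion is forced by some condition below $q^*$. So almost every point of $K$ lies in $(\Theta_0)_x$. Likewise, if a compact set $K$ misses $A^y$, then almost every point of $K$ lies in $(\Theta_1)^y$, and hence outside $(\Theta_0)^y$. These two observations prove (1).

### Part (2)

Apply (1) to $A$ and to its complement. Since the sections are measurable, we obtain Borel sets $B,B'$ such that, modulo null sets,
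$$B'_x\subseteq A_x\subseteq B_x\ \text{ for a.e. }x,\qquad B^y\subseteq A^y\subseteq (B')^y\ \text{ for a.e. }y.$$
By the ordinary Fubini theorem, $B\mathbin\triangle B'$ is null. So both integrals exist and equal $(\mu\times\nu)(B)$.

### Part (3)

Let $s=\sup_{L\in\mathcal L}\mu^*(L)$ and $\delta>0$. Choose $L_0\in\mathcal L$ with $\mu^*(L_0)>s-\delta$, and an open set $O\supseteq L_0$ with $\mu(O)<s+\delta$. Put $T=X\setminus O$. Since $\mathcal L$ is a chain and $O$ is Borel, $\mu^*(L\cap T)<\delta$ for all $L\in\mathcal L$.

Apply (1) to
$$A=\{(x,y):\exists L\in\mathcal L\ (x\in L\text{ and }y\notin L)\}$$
to obtain $B$. If $x\in L\in\mathcal L$, then $X\setminus L\subseteq A_x$ and $A^x\subseteq L$. Moreover, $T\setminus L$ contains a closed set of measure greater than $\mu(T)-\delta$. Hence, apart from a null set, $T\cap\bigcup\mathcal L$ is contained in the Borel set
$$D=\{x\in T:\mu(T\setminus B_x)\le\delta\text{ and }\mu(T\cap B^x)\le\delta\}.$$
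Fubini's theorem gives
$$\mu(D)^2=\mu^2(D^2\setminus B)+\mu^2(D^2\cap B)\le2\delta\,\mu(D).$$
Thus $\mu^*(\bigcup\mathcal L)\le\mu(O)+\mu(D)<s+3\delta$. Since $\delta$ was arbitrary, (3) follows. ∎

## 6. Proof of Theorem D

We use Raisonnier's theorem [R]: in ZF+DC, if $\omega_1=\omega_1^{L[a]}$ for some real $a$ and all $\boldsymbol\Sigma^1_2$ sets are Lebesgue measurable, then there is a rapid filter on $\omega$. A rapid filter contains the cofinite sets and is non-meager [T].

Assume ZF+DC and the conclusions of (Z1) and (Z3). By transfinite induction, well-ordered unions of null sets are null, as noted in [Za]. So for every real $z$, almost every real is random over $L[z]$. By Solovay's characterization, all $\boldsymbol\Sigma^1_2$ sets are measurable.

Suppose that $\omega_1$ is not inaccessible in $L$. It is regular by DC, so it is a successor cardinal in $L$. Thus $\omega_1=\omega_1^{L[a]}$ for some real $a$, and there is a rapid filter $\mathcal F$.

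The map $x\mapsto x^{-1}(0)$ is a continuous open surjection from $3^\omega$ onto $\mathcal P(\omega)$. Hence $A=\{x:x^{-1}(0)\in\mathcal F\}$ is non-meager. Any two members of $A$ agree infinitely often, contradicting (Z1). So $\omega_1$ is inaccessible in $L$.

Since B(2) and C(3) imply the conclusions of (Z1) and (Z3), this gives the lower bound in the equiconsistency. For the upper bound, force over $W$ with the product of the Hamel basis and transcendence basis posets. It is σ-closed and Noetherian balanced [Za]. It therefore preserves DC, and Theorems B and C apply. ∎

## References

* [B] C. Borell, *The Brunn–Minkowski inequality in Gauss space*, Invent. Math. 30 (1975).
* [CL] K. Ciesielski and M. Laczkovich, *Strong Fubini properties for measure and category*, Fund. Math. 178 (2003).
* [Ha] T. E. Harris, *A lower bound for the critical probability in a certain percolation process*, Proc. Cambridge Philos. Soc. 56 (1960).
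* [Hj] G. Hjorth, *Classification and Orbit Equivalence Relations*, AMS, 2000.
* [K] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
* [LZ] P. Larson and J. Zapletal, *Geometric Set Theory*, AMS, 2020.
* [R] J. Raisonnier, *A mathematical proof of S. Shelah's theorem on the measure problem and related results*, Israel J. Math. 48 (1984).
* [Se] P. D. Seymour, *On incomparable collections of sets*, Mathematika 20 (1973).
* [So] R. M. Solovay, *A model of set-theory in which every set of reals is Lebesgue measurable*, Ann. of Math. 92 (1970).
* [T] M. Talagrand, *Compacts de fonctions mesurables et filtres non mesurables*, Studia Math. 67 (1980).
* [Wi] H. S. Witsenhausen, *On sequences of pairs of dependent random variables*, SIAM J. Appl. Math. 28 (1975).
* [Za] J. Zapletal, *Noetherian spaces in choiceless set theory*, arXiv:2101.03434.
* [Zb] J. Zapletal, *Independence relations in the Solovay model I*, arXiv:2508.06449.
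* [Zc] J. Zapletal, *Independence relations in the Solovay model II*, arXiv:2606.27011.
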